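\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\title{Level Functions and Sharp Class 0 Bounds\\ for Graph Pebbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph pebbling, a move takes two pebbles off a vertex and puts one on a neighbor. An $n$-vertex graph is \emph{Class 0} if every vertex can be reached from every placement of $n$ pebbles. Cranston, Postle, Xue, and Yerger proved that such a graph has at least $\frac53n-\frac{11}3$ edges. We find the exact minimum for all large $n$.

First, we show that a Class 0 graph with $n\ge10^6$ vertices has at least $\frac{19}{11}(n-1)$ edges, and that equality forces $n\equiv1\pmod{22}$.

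Second, we construct matching graphs. Thus, for large $n$, the minimum is $\lceil\frac{19}{11}(n-1)\rceil$, except that it is one more when $n\equiv12\pmod{22}$.
\end{abstract}

\section{Introduction}

The study of pebbling began with a 1989 paper of Chung~\cite{chung}, who used it to reprove a zero-sum theorem of Lemke and Kleitman. A \emph{configuration} $p$ assigns a nonnegative number of pebbles to each vertex of a connected graph $G$, and $|p|$ is their total. In a \emph{move}, a vertex gives up two pebbles and one of its neighbors gains one. We call $p$ \emph{$r$-solvable} if some sequence of moves leaves a pebble on the \emph{root} $r$. The \emph{pebbling number} $\pi(G)$ is the least $t$ such that all configurations of size $t$ are solvable for all roots. Always $\pi(G)\ge|V(G)|$, and $G$ is \emph{Class 0} when equality holds.

Write $e(G)$ for the number of edges of $G$, and let $f(n)$ be the minimum of $e(G)$ over $n$-vertex Class 0 graphs. Clarke, Hochberg, and Hurlbert~\cite{clarke} showed that Class 0 graphs have no cut-vertices, and that 3-connected graphs of diameter 2 are Class 0. As reported in~\cite{cpxy}, Blasiak et al.\ gave the lower bound $\lfloor\frac32n\rfloor$ and conjectured that $f(n)=\frac32n+O(1)$. Cranston, Postle, Xue, and Yerger~\cite{cpxy} refuted this by proving $f(n)\ge\frac53n-\frac{11}3$. For diameter 2 they found the exact minimum, $2n-5$. To our knowledge, neither side of the resulting estimate $\frac53n-\frac{11}3\le f(n)\le2n-5$ has since been improved for large $n$. We close the gap.

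\begin{thm}\label{thm:main}
For all sufficiently large $n$,
\[
f(n)=\begin{cases}
\frac{19}{11}(n-1)+1&\text{if }n\equiv12\pmod{22},\\[3pt]
\left\lceil\frac{19}{11}(n-1)\right\rceil&\text{otherwise.}
\end{cases}
\]
\end{thm}

Some condition on $n$ is needed, since the Petersen graph is Class 0 and has only 15 edges. Our lower bound holds for $n\ge10^6$. We do not compute the threshold for the construction.

In Section~\ref{sec:prelim} we extend the Small Neighborhood Lemma of~\cite{cpxy}. In Section~\ref{sec:lower} we combine this extension with discharging, following the strategy of~\cite{cpxy}, to prove the lower bound. In Section~\ref{sec:upper} we show that the local conditions found in Section~\ref{sec:lower} are also sufficient for a family of graphs built from expanders of large girth. This yields extremal graphs of diameter 4.

\section{Weight Function Preliminaries}\label{sec:prelim}

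A \emph{$k$-vertex} has degree $k$, and $N_i[v]$ is the set of vertices within distance $i$ of $v$. We write $N[v]$ for $N_1[v]$. For a function $\phi$ on vertices, $\phi(A)$ means $\sum_{u\in A}\phi(u)$. We often use the fact that every $X\subseteq V(G)$ satisfies
\begin{equation}\label{eq:count}
2e(G)\ge\sum_{v\notin X}\bigl(d(v)+|N(v)\cap X|\bigr).
\end{equation}

A \emph{level function} is a map $\lambda:V(G)\to\mathbb Z$ that changes by at most 1 along each edge. A vertex is \emph{rising} if it has a neighbor of higher level. The next lemma adapts the standard argument in which the weight of a pebble doubles with each step toward the root. Its first assertion does not require $G$ to be connected.

\begin{lem}[Level Lemma]
Let $\lambda$ be a level function with $\lambda(v)=0$ and $\lambda(r)=t\ge1$. Let $E$ be a set containing $v$, $r$, and all rising vertices. The configuration with $2^t-1$ pebbles on $v$, none on $E-v$, and one on each other vertex is $r$-unsolvable. Hence, if $G$ is Class 0, then $|E|\ge2^t$.
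\end{lem}

\begin{proof}
During a sequence of moves, call a vertex \emph{fresh} if it lies outside $E$ and has not yet made a move. Give each pebble on $u$ weight $2^{\lambda(u)}$, except that one pebble on each fresh vertex has weight 0. A move from a fresh vertex $u$ destroys weight $2^{\lambda(u)}$ and creates at most that much, since $u$ is not rising. Any other move from $u$ destroys weight $2^{\lambda(u)+1}$ and creates at most that much. So the total weight never exceeds $2^t-1$, whereas a pebble on $r$ weighs $2^t$. Finally, the configuration has size $|V(G)|-|E|+2^t-1$.
\end{proof}

We recover the Small Neighborhood Lemma of~\cite{cpxy}, in the general form stated by Adauto, de Figueiredo, Hurlbert, and Sasaki~\cite{adauto}.

\begin{cor}[\cite{adauto,cpxy}]\label{cor:balls}
If $G$ is Class 0 and $\dist(v,r)>i+j$, then $|N_i[v]|+|N_j[r]|\ge2^{i+j+1}$.
\end{cor}

\begin{proof}
Take $\lambda(u)=\min\{\dist(v,u),i+1\}+\max\{0,j-\dist(r,u)\}$ and $E=N_i[v]\cup N_j[r]$.
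\end{proof}

\section{The Lower Bound}\label{sec:lower}

\subsection{Minimum Degree at least 3}

\begin{lem}\label{lem:delta3}
An $n$-vertex Class 0 graph $G$ with $\delta(G)\ge3$ has $e(G)\ge\frac74n-23$.
\end{lem}

\begin{proof}
Choose $r$ to minimize $t=|N_2[r]|$. If $t\le11$, then Corollary~\ref{cor:balls} puts every 3-vertex within distance 3 of $r$. Now \eqref{eq:count}, with $X=N_2[r]$, gives $e(G)\ge2(n-11)$.

So assume $t\ge12$. Let $X=N_2[r]$ if $t\le13$, and let $X=\emptyset$ otherwise. Put $s(v)=\sum_{u\in N(v)}d(u)$, and note that $s(v)\ge|N_2[v]|-1\ge11$. If $N_2[v]\cap X=\emptyset$, then $s(v)\ge13$. This is immediate when $t\ge14$, and otherwise follows from Corollary~\ref{cor:balls} with $i=j=2$.

For $v\notin X$, let $d^+(v)=d(v)+2$ if $v$ has a neighbor in $X$, and $d^+(v)=d(v)$ otherwise. Give each vertex $v$ charge $2d(v)-7$ and apply two rules.
\begin{enumerate}
\item Each vertex of $X$ gives 2 to each neighbor.
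\item Each $v\notin X$ gives $\min\{1,\frac14(d^+(v)-3)\}$ to each neighbor outside $X$.
\end{enumerate}
Let $v\notin X$ have degree $d$. If $v$ has a neighbor in $X$, it ends with at least $2d-5-(d-1)\min\{1,\frac{d-1}4\}\ge0$. Suppose it has none. If $d\ge4$, it ends with at least $2d-7-d\min\{1,\frac{d-3}4\}\ge0$. If $d=3$, then $v$ gives nothing, and it receives at least 1 because $\sum_{u\in N(v)}(d^+(u)-3)\ge4$. Each vertex of $X$ ends with at least $-7$, so $4e(G)-7n\ge-91$.
\end{proof}

\subsection{Minimum Degree 2}

For the rest of Section~\ref{sec:lower}, let $G$ be Class 0 with $n\ge10^6$ vertices and $e(G)\le\frac{19}{11}(n-1)$. Since $G$ has no cut-vertex~\cite{clarke}, Lemma~\ref{lem:delta3} gives $\delta(G)=2$.

\begin{lem}
Some vertex $h$ is adjacent to every other vertex of degree at most 3.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:balls}, each 2-vertex is within distance 2 of each vertex of degree at most 3. Let $r$ be a 2-vertex with neighbors $a$ and $b$. If neither can serve as $h$, choose $u_a\notin N[a]$ and $u_b\notin N[b]$, both of degree at most 3. Let $X=N[r]\cup N[u_a]\cup N[u_b]$. A vertex $w\notin X$ of degree at most 3 is adjacent to $a$ or $b$, say $a$. If $d(w)=2$, then $w$ also has a neighbor in $N(u_a)$, and this neighbor is not $a$. So \eqref{eq:count} gives $e(G)\ge2(n-11)$, a contradiction.
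\end{proof}

We call $h$ the \emph{hub} and let $G'=G-h$, which is connected. A vertex of $G'$ is \emph{near} if it is adjacent to $h$, and \emph{far} otherwise. Far vertices have degree at least 4. A \emph{leaf} is a vertex of degree 1 in $G'$, so every leaf is near. The \emph{core} $K$ is what remains of $G'$ after repeatedly deleting vertices of degree at most 1.

\begin{lem}[Separator Lemma]
Let $x$ and $v$ be far, with $d(v)=4$. If a set $Z$ disjoint from $N[x]\cup N[v]$ separates $x$ from $v$ in $G'$, then $d(x)+|Z|\ge9$.
\end{lem}

\begin{proof}
Let $C$ be the component of $G'-Z$ containing $x$. Give level 0 to $v$, level 1 to $N(v)$, level 4 to $x$, level 3 to the rest of $C$, and level 2 to everything else. Apply the Level Lemma with $E=N[v]\cup N[x]\cup Z\cup\{h\}$. We get $d(x)+|Z|+7\ge16$.
\end{proof}

\begin{lem}\label{lem:supply}
For each $X\subseteq V(G')$ with $|X|\le n/150$, there is a far 4-vertex $v$ such that $N[v]$ misses $X$ and meets $K$. In particular, $|V(K)|>n/150$.
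\end{lem}

\begin{proof}
We first show that whenever $|X'|\le n/60$, some far 4-vertex $v$ has $N[v]\cap X'=\emptyset$. Suppose not, and let $a$ and $b$ count the near and far vertices. Applying \eqref{eq:count} to $G'$ gives $2e(G')\ge a+5b-5|X'|$. Also $e(G')\ge n-2$. Hence
\[
4e(G)=4e(G')+4a\ge7n-9-5|X'|\ge\tfrac{83}{12}n-9>\tfrac{76}{11}n,
\]
a contradiction.

Fewer than $n/100$ vertices have degree at least 400. So we can choose a far 4-vertex $v$ such that $N[v]$ avoids these vertices and $X$. The ball of radius 2 about $v$ in $G'$ has at most 1600 vertices, so we can choose a far 4-vertex $v'$ such that $N[v']$ avoids this ball. If $N[v]$ misses $K$, then no cycle of $G'$ meets $N[v]$. In that case the third vertex of a shortest $v,v'$-path in $G'$ separates $v$ from $v'$, contrary to the Separator Lemma.
\end{proof}

Thus $G'$ consists of $K$ with rooted trees attached. The \emph{depth} of a vertex is its distance from $K$ in $G'$, and we use the terms parent, child, and descendant in the usual way. For $u\in V(K)$, let $N_K(u)$ be its set of core neighbors, let $k(u)=|N_K(u)|$, and let $\ell(u)$ be its number of children. A \emph{$(k,\ell)$-vertex} is a far core vertex with $k$ core neighbors and $\ell$ children, all of which are leaves.

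\begin{lem}\label{lem:local}
Let $x$ be far.
\begin{enumerate}
\item[(a)] If $x\in V(K)$, then $\ell(x)+\sum_{y\in N_K(x)}k(y)\ge9$.
\item[(b)] If $x$ has depth 1 and parent $y$, then $d(x)+k(y)\ge9$.
\item[(c)] If $x$ has depth at least 2, then $d(x)\ge8$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), let $Z$ be the set of vertices at distance 2 from $x$ in $K$. In (b), let $Z=N_K(y)$. In (c), let $Z$ consist of the grandparent of $x$. In each case it suffices to show that $d(x)+|Z|\ge9$. The component $C$ of $G'-Z$ containing $x$ consists of the vertices of $N[x]$ and their descendants. If $d(x)+|Z|\le8$, take $v$ from Lemma~\ref{lem:supply} with $X=N[x]\cup Z$. Since $v$ has depth at most 1, it lies outside $C$. This contradicts the Separator Lemma.
\end{proof}

In one situation the configuration behind Lemma~\ref{lem:local} has room for an extra pebble. A similar device was used in~\cite{adauto} for the Flower snark $J_5$.

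\begin{lem}[Bottleneck Lemma]
Let $x$ be far, of depth at most 1, with a far neighbor $y\in V(K)$. Suppose that the other neighbors $z_1,\dots,z_j$ of $y$ are $(2,2)$-vertices, except that $z_1$ may be a $(3,1)$-vertex. Then the inequality for $x$ in Lemma~\ref{lem:local} is strict.
\end{lem}

\begin{proof}
Suppose equality holds, and keep the notation of the last proof. Then $d(x)+|Z|=9$. Moreover, each $z_i$ lies in $Z$ and has $y$ as its only neighbor in $C$. (In case (a), this is forced by $|Z|=\sum_{u\in N_K(x)}(k(u)-1)$.) Take $v$ from Lemma~\ref{lem:supply} so that $N[v]$ avoids $N[x]$, $Z$, and every $N(z_i)$. Use the levels and the set $E$ from the Separator Lemma. Each neighbor of $z_i$ other than $y$ has level 2. The configuration of the Level Lemma has $n-1$ pebbles, and we add one on $z_1$. As $G$ is Class 0, some sequence of moves reaches $x$. Stop it at the first arrival.

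If $y$ makes no move, then discarding the moves into $y$ gives a solution in $G-y$. But $z_1$ is not rising in $G-y$, so this contradicts the Level Lemma.

So $y$ receives two pebbles from the $z_i$ before its first move. By then, either $z_1$ has received three pebbles or some other $z_i$ has received two, none of them from $y$. Hence either some core neighbor of a $z_i$, other than $y$, moves to $z_i$ twice, or some leaf of a $z_i$ makes a move. In the latter case, that leaf first receives a pebble from $h$ or $z_i$. Either way, a vertex of level 2 that is not fresh moves to a vertex of level 2. Such a move lowers the total weight by 4. The initial weight is $15+4$, so the final weight is at most 15. But a pebble on $x$ weighs 16.
\end{proof}

\subsection{Discharging}

Give each vertex of $G'$ charge $-38$ and each edge of $G$ charge 22. The total is $22e(G)-38(n-1)\le0$. Each core edge splits its charge equally between its ends. Each edge at $h$ passes its charge to its other end, and each remaining edge passes its charge to the child.

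For a vertex $x$ of $G'$ outside $K$, let $b(x)$ be the total charge on $x$ and its descendants. So $b(x)$ is the sum of $b$ over the children of $x$, plus 6 if $x$ is near and minus 16 if $x$ is far. By induction and Lemma~\ref{lem:local}(c), every vertex of depth at least 2 has $b\ge6$. Now let $x$ be a child of a core vertex $u$. If $x$ is a leaf, then $b(x)=6$. If $x$ is any other near vertex, then $b(x)\ge12$. If $x$ is far, then $b(x)\ge6d(x)-22$, where $d(x)\ge\max\{4,9-k(u)\}$.

Move all charge to the core, so that $u\in V(K)$ holds
\[
\ch(u)=11k(u)-38+\sum_{x\text{ child of }u}b(x),\qquad\text{plus 22 if $u$ is near.}
\]
Thus $\ch(u)\ge11k(u)-38$ always, and $\ch(u)\ge11k(u)-16$ if $u$ is near. If $u$ is far with $d(u)\ge7$ and $k(u)\le4$, then $\ch(u)\ge5k(u)+4$. We also have the following values.
\begin{center}
\begin{tabular}{c|l|c}
$k(u)$&special vertices&all others\\\hline
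2&$(2,2)$-vertex: $-4$&$\ge2$\\
3&$(3,1)$-vertex: $1$&$\ge7$\\
4&$(4,0)$-vertex: $6$;\quad $(4,1)$-vertex: $12$&$\ge14$
\end{tabular}
\end{center}

\begin{lem}\label{lem:remote}
If $y\in V(K)$ and $\dist(y,h)\ge3$, then $|N_2[y]|\ge20$.
\end{lem}

\begin{proof}
Suppose $|N_2[y]|\le19$, and let $X=N_2[y]\cap V(K)$. We claim that some $(2,2)$-vertex $v$, at distance at least 3 from $X$ in $K$, has $\sum_{u\in N_K(v)}k(u)\le8$. If not, redistribute $\ch$ within $K$ as follows, for this proof only.
\begin{enumerate}
\item Each vertex of $X$ gives 11 to each core neighbor.
\item Each $u\notin X$ with a neighbor in $X$ gives $\frac{17}4$ to each adjacent $(2,2)$-vertex outside $X$.
\item Each other $u\notin X$ gives $\frac54$, $3$, or $\frac{17}4$ to each adjacent $(2,2)$-vertex, according as $k(u)=4$, $k(u)=5$, or $k(u)\ge6$.
\end{enumerate}
A vertex covered by the second rule ends with at least $\ch(u)+11-\frac{17}4(k(u)-1)>1$. Among the remaining vertices outside $X$, each $(2,2)$-vertex receives at least $\frac{17}4$, and every other vertex keeps at least 1. Vertices of $X$ end with at least $-38$. So the total is at least $\frac14(\frac n{150}-19)-38\cdot19>0$. This contradiction proves the claim.

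Let $Z$ be the set of vertices at distance 2 from $v$ in $K$, so $|Z|\le6$. Let $C$ be the component of $G'-Z$ containing $v$. The connected set $N_2[y]$ misses $C\cup Z\cup\{h\}$. Give level 0 to $v$, level 1 to $N(v)$, and level 2 to the rest of $C\cup Z\cup\{h\}$. Give level 5 to $y$, level 4 to $N(y)$, and level 3 to all other vertices. The set $E=N[v]\cup Z\cup\{h\}\cup N_2[y]$ has at most 31 vertices, contrary to the Level Lemma.
\end{proof}

\begin{thm}\label{thm:lower}
Every Class 0 graph with $n\ge10^6$ vertices has at least $\frac{19}{11}(n-1)$ edges. If equality holds, then $n\equiv1\pmod{22}$.
\end{thm}

\begin{proof}
Let $G$ be as above. Starting from $\ch$, we apply three rules.
\begin{enumerate}
\item Let a $(2,2)$-vertex have core neighbors $y$ and $y'$, labeled so that $k(y)\le k(y')$. If $k(y)=2$, it takes 4 from $y'$. Otherwise it takes 1 from $y$ and 3 from $y'$.
\item Each $(3,1)$-vertex adjacent to two $(2,2)$-vertices takes 1 from its third core neighbor.
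\item Each $(4,0)$-vertex takes 3 from each neighbor that is near or has degree at least 7.
\end{enumerate}
By Lemma~\ref{lem:local}(a), a vertex that gives 4 has $k\ge5$. Likewise, a vertex that gives 3 by Rule~1, or gives anything by Rule~2, has $k\ge4$. We show that each core vertex $u$ ends with nonnegative charge.

\textbf{Case 1: $k(u)=2$.} A $(2,2)$-vertex ends with 0. Any other vertex gives only by Rule~3. If it is far, it starts with at least 2, and with at least 14 when $d(u)\ge7$, so it ends positive. If it is near, it starts with at least 6. It then ends positive unless it is childless and both core neighbors are $(4,0)$-vertices, in which case it ends with 0.

\textbf{Case 2: $k(u)=3$.} A $(3,1)$-vertex has at most two $(2,2)$-neighbors, so it ends nonnegative by Rule~2. A vertex that is near or has degree at least 7 starts with at least 17 and gives at most 9. Any other vertex starts with at least 7 and gives at most 3.

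\textbf{Case 3: $k(u)=4$.} Now $u$ gives at most 3 to each core neighbor. So it ends positive unless it is a $(4,1)$-vertex or a $(4,0)$-vertex, and a $(4,1)$-vertex ends nonnegative. A $(4,0)$-vertex gives only to far 4-vertices. If it receives by Rule~3, it has at least 9 and gives at most 9. Otherwise $\dist(u,h)\ge3$ and its neighbors have degree at most 6. By Lemma~\ref{lem:remote} their degrees sum to at least 19, so two of them have degree at least 5. Hence $u$ gives at most 6.

\textbf{Case 4: $k(u)\ge5$.} We show that $u$ ends positive. It gives at most $4k(u)$, so we may assume that $k(u)=5$ and $17\le\ch(u)\le20$. Then $u$ is far and has at most one child, which must be a far 4-vertex. So $u$ gives nothing by Rule~3. It gives at most 16 unless four of its core neighbors are $(2,2)$-vertices and the fifth is a $(2,2)$-vertex or a $(3,1)$-vertex. Assume this is so. A child of $u$ would satisfy Lemma~\ref{lem:local}(b) with equality, contrary to the Bottleneck Lemma, so $u$ has no child. Apply the Bottleneck Lemma to each $(2,2)$-neighbor $x$ of $u$. It shows that the other core neighbor of $x$ has $k\ge3$, so $x$ takes at most 3 from $u$. Thus $u$ gives at most 15.

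\smallskip
The total charge is at most 0, so $e(G)=\frac{19}{11}(n-1)$ and every vertex ends with 0. In particular, each $(4,1)$-vertex gives 3 to each of four $(2,2)$-vertices.

Suppose $u$ is a $(4,0)$-vertex. By the cases above, its neighbors have degree at most 4. So Lemma~\ref{lem:remote} gives it a near neighbor, which has $k=2$. By Lemma~\ref{lem:local}(a), $u$ has at most two $(2,2)$-neighbors. Hence it ends with at least $6+3-7>0$, a contradiction.

So there are no $(4,0)$-vertices, and by Case~1 there are no near core vertices. The core therefore consists of $(4,1)$-, $(3,1)$-, and $(2,2)$-vertices, say $a_4$, $a_3$, and $a_2$ of them. Counting the gifts of size 3 shows that $a_2=4a_4$. Thus $n-1=2a_4+2a_3+3a_2$ is even. It is also divisible by 11.
\end{proof}

\section{Sparse Class 0 Graphs}\label{sec:upper}

\subsection{A Sufficient Condition}

Given a graph $K$ and a map $\ell:V(K)\to\{1,2\}$, form $G(K,\ell)$ as follows. Add a hub $h$, and for each $u\in V(K)$ add $\ell(u)$ new vertices, each adjacent to $u$ and $h$. We call these the \emph{leaves} of $u$. As before, $k(u)$ is the degree of $u$ in $K$, and $d(u)=k(u)+\ell(u)$.

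\begin{thm}\label{thm:sufficient}
For every $c$ there is a $g$ such that $G(K,\ell)$ is Class 0 whenever $K$ has girth at least $g$ and the following conditions hold.
\begin{enumerate}
\item[(i)] Each $u\in V(K)$ has $2\le k(u)\le4$, $d(u)\ge4$, and $\ell(u)+\sum_{y\in N_K(u)}k(y)\ge9$.
\item[(ii)] For each $X\subseteq V(K)$, all but at most $c|X|$ vertices of $K$ lie in a single component of $K-X$.
\end{enumerate}
\end{thm}

If the first vertex of a path holds two pebbles and each internal vertex holds one, then we can \emph{slide} a pebble to the last vertex. Sliding along disjoint paths is a familiar way to exploit connectivity; see~\cite{chkt}.

\begin{proof}
Let $G=G(K,\ell)$ have $n$ vertices, and suppose that $p$ is $r$-unsolvable with $|p|\ge n$. \emph{Bounded} will mean at most a constant depending only on $c$. We take $g$ so large that every subgraph of $K$ of bounded size arising below is a forest. For $A\subseteq V(K)$, let $\partial A$ be the set of vertices of $K$ outside $A$ with a neighbor in $A$, and let $N_K[u]=\{u\}\cup N_K(u)$.

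\medskip\noindent\textbf{Packets.} A \emph{packet} is a set of pebbles of one of the following types. Here $v$ is a vertex of $K$, called the \emph{base}, and $y\in N_K(v)$.
\begin{center}
\begin{tabular}{cl}
Type 0:&one pebble on $h$ (there is no base).\\
Type 1:&two pebbles on a leaf of $v$.\\
Type 2:&two pebbles on $v$ and one on a leaf of $v$.\\
Type 3:&two pebbles on $v$, one on $y$ (the \emph{relay}), and one on a leaf of $y$.\\
Type 4:&four pebbles on $v$.\\
Type 5:&three pebbles on $v$ and two on $y$.
\end{tabular}
\end{center}
Each packet can put a pebble on $h$ by itself. Starting from $p$, repeatedly remove a packet of the smallest available type. Let $q$ be the configuration that remains. Let $m_i$ count the removed packets of type $i$, and put
\[
m=m_0+\dots+m_5,\qquad w=m_0+\dots+m_3,\qquad\sigma=3m_0+2m_1+m_2.
\]
Every vertex is within distance 2 of $h$, so $m\le3$. From now on, \emph{packet} means removed packet, and pebble counts refer to $q$ unless we say otherwise.

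In $q$, the hub is empty, each leaf holds at most one pebble, and each vertex of $K$ holds at most three. A \emph{pile} is a vertex of $K$ with at least two pebbles. A vertex of $K$ is \emph{open} if both it and one of its leaves hold a pebble. The \emph{cell} of $u$ consists of $u$ and its leaves. The \emph{deficit} $\df(u)$ is $1+\ell(u)$ minus the number of pebbles in this cell, less a further 1 if $u$ is the base of a type 5 packet. (Such a base has an empty cell.) Put
\[
D=\df(V(K))\qquad\text{and}\qquad\mu(u)=k(u)-2+\df(u).
\]
Counting pebbles gives $|p|=n-1-D+4m-\sigma$. So our assumption says that
\begin{equation}\label{eq:goal}
D+\sigma<4m.
\end{equation}

Let $S$ consist of all piles and all bases of packets of types 4 and 5. Call a packet \emph{strong} if it has type 4 or 5, or if it has type 2 or 3 and its base is a pile. Removing pebbles never creates a packet, so the types were removed in nondecreasing order. This gives the following properties.
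\begin{enumerate}
\item[(P1)] If $u$ is not a pile, then $\df(u)\ge0$, and $\df(u)\ge1$ unless $u$ is open.
\item[(P2)] Each $u\in S$ has $p(u)\ge2$, empty leaves, and no open neighbor. Hence $\mu(u)\ge d(u)-4\ge0$. Further, $\mu(u)\ge1$ if $q(u)=2$, and $\mu(u)\ge2$ if $u$ is not a pile. Adjacent piles hold exactly two pebbles each. So every subset of $S$ that is not an independent set of piles has $\mu\ge2$.
\item[(P3)] Removing a packet of type 2 empties its leaf, and removing one of type 3 empties its relay and its leaf. So the relays are distinct, lie outside $S$, and have deficit at least 2.
\item[(P4)] If no packet is strong, and $T$ is the set of relays and bases of type 2 packets, then $\sigma+\df(T)\ge2m$. This follows from (P3).
\item[(P5)] If $S$ is a nonempty set of piles and $|S|+w\le1$, then $S=\{v\}$ and every packet has type 4 and base $v$.
\end{enumerate}

Call $u$ \emph{full} if each vertex of its cell holds exactly one pebble.

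\begin{claim}\label{cl:bounded}
There is a connected set $O$ of full vertices such that $|V(K)\setminus O|$ is bounded.
\end{claim}

Call $y\in V(K)$ \emph{hot} if the pebbles on $N_K[y]$ suffice to put a pebble on $h$. No four hot vertices have disjoint closed neighborhoods in $K$, so the number of hot vertices is bounded. A pile adjacent to two piles is hot. So is any vertex adjacent to three piles, one of which holds three pebbles.

Only piles of size 3 can have negative deficit, and their neighbors in $K$ have positive deficit. Let each vertex that is not hot pass $\frac12$ of a unit of deficit to each adjacent pile of size 3. All vertices other than these piles stay nonnegative. A pile $u$ of size 3 ends with at least $-1$, and with at least $\ell(u)-2+\frac12k(u)\ge\frac12$ if it has no hot neighbor. Since $D\le11$, the number of piles of size 3 is bounded. Hence so is the number of vertices of positive deficit. Each pile is hot or is adjacent to a vertex of positive deficit. Thus boundedly many vertices are not full, and (ii) proves the claim.

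\medskip
For a nonempty set $A\subseteq V(K)$ of bounded size, let $\alpha$ be the number of components of $K[A]$. Let $\beta$ be the number of components of the forest formed by the edges of $K$ that meet $A$. This forest has $k(A)-(|A|-\alpha)$ edges, and it also has $|A|+|\partial A|-\beta$ edges. So $|\partial A|=\sum_{u\in A}(k(u)-2)+\alpha+\beta$, and therefore
\begin{equation}\label{eq:forest}
D=\alpha+\beta+\sum_{u\in V(K)}\nu(u),\qquad\text{where }\ 
\nu(u)=\begin{cases}\mu(u)&u\in A,\\\df(u)-1&u\in\partial A,\\\df(u)&\text{otherwise.}\end{cases}
\end{equation}
We always take $A\supseteq S$. Then $\nu\ge0$, except that an open vertex of $\partial A$ may have $\nu=-1$. Each relay has $\nu\ge1$, so the relays and $\sigma$ together contribute at least $w$ to $D+\sigma$.

\begin{claim}
$m\ge2$.
\end{claim}

We have $D\ge0$, by (P1) if $S=\emptyset$ and by \eqref{eq:forest} with $A=S$ otherwise. So \eqref{eq:goal} gives $m\ge1$, and hence $r\ne h$. Suppose $m=1$.

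First let $S=\emptyset$. Then at most one vertex has more than one pebble in $p$, and it has at most three. Since $|p|\ge n$ and $p(r)=0$, the packet is not of type 0, so $p(h)=0$. It follows that one vertex has three pebbles in $p$, and all others except $h$ and $r$ have one. We can slide a pebble to $r$ in $G-h$, a contradiction.

Now let $S\ne\emptyset$, and take $A=S$. By \eqref{eq:goal} and \eqref{eq:forest} we have $\mu(S)\le1$, so $S$ is an independent set of piles. Let $x$ be the vertex of $K$ whose cell contains $r$. Since $x$ can never hold two pebbles, it is neither in $S$ nor a relay, and $\df(x)\ge1$. If $x\in\partial S$, then $x\ne r$ and $q(x)=0$, so $\df(x)\ge2$. In either case $\nu(x)\ge1$. Thus $3\ge D+\sigma\ge|S|+2+w$.

By (P5), $S=\{v\}$ and $p(v)\ge4$. Also $\nu(x)=1$, and $\nu=0$ elsewhere. Now $\dist(v,r)\ge3$, so $x\notin N_K[v]$. Hence $r$ is the only empty vertex in the cells of $V(K)\setminus N_K[v]$. Take a shortest $v,r$-path in $G-h$. Use four pebbles from $v$ to put a second pebble on its third vertex, and slide to $r$. This contradiction proves the claim.

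\medskip
Two packets can put a pebble on any chosen leaf, so $r\in V(K)$. Let $Y=N_K(r)$. The cell of $r$ is empty and no vertex of $Y$ is open, since otherwise we could slide from a leaf to $r$. No vertex of $N_K[r]$ can ever hold two pebbles, so $N_K[r]$ contains no vertex of $S$, no relay, and no base of a type 2 packet. In particular,
\[
\mu(r)=d(r)-1\ge3\qquad\text{and}\qquad\df(N_K[r])\ge d(r)+1\ge5.
\]
We also have the following property, since otherwise two pebbles could reach $y$.
\begin{enumerate}
\item[(P6)] If $y\in Y$ is adjacent to a pile, then its cell is empty, and it is adjacent to no second pile and to no open vertex.
\end{enumerate}

\begin{claim}
$m=3$.
\end{claim}

Suppose $m=2$, so $D+\sigma\le7$. If $S=\emptyset$, then (P4) gives $D+\sigma\ge5+4$. So $S\neq\emptyset$, and we take $A=S\cup\{r\}$. No vertex of $\partial A$ is open and $\alpha\ge2$, so $D\ge6+\mu(S)$. Hence $S$ is an independent set of piles, and $\alpha=|S|+1$. If $\beta=1$, then some $y\in Y$ is adjacent to a pile, and $\nu(y)\ge1$ by (P6). So $D+\sigma\ge6+|S|+w$ in any case.

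By (P5), $S=\{v\}$ and $p(v)\ge8$, so $\dist(v,r)\ge4$ and $\alpha=\beta=2$. Now \eqref{eq:forest} forces $d(r)=4$ and $\nu(u)=0$ for all $u\ne r$. So every vertex of $K$ outside $N_K[v]\cup N_K[r]$ is full. Since $d(r)=4$, condition (i) gives some $y\in Y$ with $k(y)\ge3$. Choose distinct $z,z'\in N_K(y)-r$. Let $Z$ be the set of vertices at distance 2 from $v$ in $K$. By (i), $|Z|\ge3$.

We show that $K-N_K[r]$ has two disjoint paths from $Z$ to $\{z,z'\}$. If not, Menger's theorem gives a separating set $X$ with $|X|\le1$. By (ii), some component $C$ of $K-N_K[r]-X$ misses fewer than $L$ vertices of $K$, where $L$ is bounded. Since $\delta(K)\ge2$ and the girth is large, $z$ and $z'$ start disjoint $L$-vertex paths leading away from $r$. One of them avoids $X$, so $z$ or $z'$ lies in $C$. Similarly, three vertices of $Z$ start disjoint $L$-vertex paths leading away from $v$. At most one of these meets $X$, and by the girth at most one meets $N_K[r]$. So $Z$ meets $C$, which is impossible.

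Shorten the two paths so that only their first vertices lie in $Z$. They then avoid $N_K[v]$, so all their vertices are full. Use eight pebbles from $v$ to put a second pebble on each first vertex. Slide two pebbles to $y$, and move to $r$. This contradiction proves the claim.

\medskip
It remains to contradict $D+\sigma\le11$ when $m=3$. For $i\in\{1,2,3\}$, form a configuration $q_i$ on $K$ by adding to $q$ those pebbles of the $i$th packet that lie on $K$. If that packet has type 1, add one pebble on its base instead. Let $W_i$ be the set of vertices that can be given two pebbles from $q_i$ by moves within $K$. It misses $N_K[r]$ and contains every pile. It also contains the base and any relay of the $i$th packet, when that packet has type at least 2. Every vertex of $\partial W_i$ is empty. Hence $W_i$ either contains $O$ or misses $O$.
\begin{enumerate}
\item[(P7)] If $y\in Y$ has a neighbor in $W_i$, then its cell is empty and it has at most one open neighbor.
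\end{enumerate}
To see this, take a shortest sequence of moves from $q_i$ that gives two pebbles to some neighbor $z$ of $y$. It makes no move from $y$, from a neighbor of $y$, or from a leaf. Now move from $z$ to $y$. Suppose the cell of $y$ was not empty, or some neighbor other than $z$ was open. Then $y$ has a second pebble already, or the other two packets can slide one to it through a leaf. This proves (P7).

\medskip
\textbf{Case 1: some $W_i$ contains $O$.} Let $B$ be the vertex set of the component of $K-(W_i\cup\partial W_i)$ containing $r$. Take $A=B\cup Y\cup S$, which has bounded size. Let $Y_0$ be the set of vertices of $Y$ with empty cells, and let $a$ count the vertices of $Y$ adjacent to a pile. By (i),
\[
\mu(N_K[r])\ge d(r)-1+\sum_{y\in Y}(k(y)-1)+|Y_0|\ge8+|Y_0|.
\]
No vertex of $\partial S$ or $\partial B$ is open, since $\partial B\subseteq\partial W_i$. So each open vertex of $\partial A$ is adjacent to a vertex of $Y\setminus B\subseteq\partial W_i$. By (P6) and (P7), there are at most $|Y_0|-a$ of them. Thus
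\[
D+\sigma\ge8+\alpha+\beta+\mu(S)+a+w.
\]
Hence $\mu(S)\le1$, and $S$ is an independent set of piles. Piles lie in $W_i$, so they have no neighbor in $B$. Each pile is therefore isolated in $K[A]$ or adjacent to $Y$, and (P6) gives $\alpha+a\ge1+|S|$. So $D+\sigma\ge9+\beta+|S|+w$, which forces $|S|+w\le1$.

Since $w<3$, the set $S$ is nonempty. Thus $\beta=1$, and (P5) gives $S=\{v\}$ with all three packets of type 4 at $v$. But then $N_K[v]\subseteq W_i$ and $\dist(v,r)\ge4$. So $N_K[v]$ misses $B\cup\partial B\cup Y\cup\partial Y$, and $\beta=2$, a contradiction.

\medskip
\textbf{Case 2: $W=W_1\cup W_2\cup W_3$ misses $O$.} Now $W$ has bounded size and contains $S$.

First suppose $W=\emptyset$. Then $S=\emptyset$ and all packets have type at most 1. Since $D\ge5$ and $\sigma\ge6$, both hold with equality, and all packets have type 1. Let $v$ be the base of one of them. Then $v\ne r$, and $q(v)=0$ because $v\notin W$. Since $D=5$, we get $v\in Y$ and $\df(v)=1$. So a leaf of $v$ holds a pebble, and the other two packets can slide a second pebble to $v$. This reaches $r$, a contradiction.

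So $W\ne\emptyset$, and we take $A=W\cup\{r\}$. No vertex of $\partial A$ is open, and $\alpha\ge2$. If $\beta=1$, then some $y\in Y$ has a neighbor in $W$, and $\nu(y)\ge1$ by (P7). Hence $D\ge7+\mu(W)$, and it suffices to show that $\mu(W)+\sigma\ge5$.

If no packet is strong, this follows from (P4). Otherwise, let the $i$th packet be strong, with base $v$. Let $C$ be the vertex set of the component containing $v$ in the subgraph of $K$ induced by $v$ and the piles. From $q_i$ we can give four pebbles to $v$, and hence, one step at a time, to any vertex of $C$. So $C\cup\partial C\subseteq W$. Each $y\in\partial C$ is neither open nor a pile, so $\mu(y)\ge k(y)-1\ge1$. If $C=\{v\}$, then (i) gives
\[
\mu(W)\ge d(v)-4+\sum_{y\in N_K(v)}(k(y)-1)\ge5.
\]
If $|C|\ge2$, then $\mu(C)\ge2$ by (P2). By (i), no two 2-vertices of $K$ are adjacent, so $|\partial C|=2+\sum_{u\in C}(k(u)-2)\ge3$. Again $\mu(W)\ge5$. This completes the proof.
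\end{proof}

\subsection{The Extremal Graphs}

We use two facts about a uniformly random 8-regular graph on $N$ vertices, as $N\to\infty$. First, for each fixed $g$, the probability that its girth is at least $g$ tends to a positive limit~\cite{bollobas80,wormald}. Second, with probability tending to 1, every set $U$ of at most $N/2$ vertices has at least $|U|$ edges leaving it. This is weaker than the isoperimetric bound of Bollob\'as~\cite{bollobas88}. So for each $g$ and all large $N$, some 8-regular graph $H$ on $N$ vertices has both properties.

If we delete $t$ edges from $H$, then all but at most $4t$ vertices remain in one component. Indeed, a union of components with at most $N/2$ vertices has at most $t$ vertices. And if no component has more than $N/2$ vertices, then some union of components has between $N/4$ and $N/2$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
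The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound, write
\[
n-1=22N+37i+4j,\qquad i\in\{0,1\},\quad0\le j\le10.
\]
This is possible for all large $n$: choose $i$ by parity and then $j$ modulo 11.

Take $H$ as above, with $g$ to be fixed later. For large $N$ we can choose $6i+2j$ edges of $H$ that are pairwise at distance at least $g$. Subdivide each of them. Identify the new vertices in $i$ groups of six and $j$ groups of two. The resulting graph has girth at least $g$. It has $N$ vertices of degree 8, $i$ of degree 12, and $j$ of degree 4.

Form $K$ by replacing each vertex of degree $s$ with the following tree $T_s$, attaching two of its $s$ edges to each end-vertex of the tree.
\begin{itemize}
\item $T_4$ is a single edge.
\item $T_8$ is $K_{1,4}$ with every edge subdivided once.
\item $T_{12}$ consists of two copies of $K_{1,3}$, with every edge subdivided once, whose centers are joined by a path of length 2.
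\end{itemize}
Let $\ell(u)=2$ if $k(u)=2$, and let $\ell(u)=1$ otherwise.

In $K$, each 4-vertex has four neighbors of degree 2. Each 3-vertex has neighbors of degree at least 2, two of which have degree 3. Each 2-vertex has a neighbor of degree 4 and another of degree at least 3. So (i) holds. Also $K$ is connected and has girth at least $g$.

To check (ii), let $X\subseteq V(K)$ be nonempty. Delete from $H$ the chosen edges, and also all edges at vertices whose trees meet $X$. This deletes at most $8|X|+26$ edges. So all but $O(|X|)$ of the copies of $T_8$ lie in one component of $K-X$, and the other trees have at most 35 vertices in total. Thus (ii) holds with an absolute constant $c$. Now fix $g$ as in Theorem~\ref{thm:sufficient}. Then $G=G(K,\ell)$ is Class 0.

Count each tree together with its leaves, the edges at those leaves, and half of each edge joining it to another tree. Then $T_8$ accounts for 22 vertices and 38 edges, $T_{12}$ for 37 vertices and 64 edges, and $T_4$ for 4 vertices and 7 edges. So $G$ has $n$ vertices, and
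\[
e(G)=38N+64i+7j=\frac{19}{11}(n-1)+\frac{i+j}{11}.
\]
If $i+j\le10$, this equals $\lceil\frac{19}{11}(n-1)\rceil$. Otherwise $(i,j)=(1,10)$, which happens exactly when $n\equiv12\pmod{22}$, and then $e(G)=\frac{19}{11}(n-1)+1$.
\end{proof}

\end{document}
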